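\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathbb A}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\ga}{\gamma}
\newcommand{\ka}{\kappa}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\hG}{\widehat\Gamma}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\RD}{RD}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\gr}{gr}

\begin{document}

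\title[The $tt^\ast$ structures of flag varieties]{The global $tt^\ast$ structures of the quantum cohomology of flag varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The quantum cohomology of a Fano manifold is expected to give a solution without singularities of the $tt^\ast$ equations of S. Cecotti and C. Vafa (\cite{CV}). For $\C P^1$, J. Dorfmeister, M. Guest and W. Rossman (\cite{DGR}) expressed this in terms of loop groups. They considered a family of real structures depending on a parameter $a$, and proved that the associated Iwasawa factorization exists for all nonzero values of the quantum parameter if $a$ is four times Euler's constant. We shall extend this theorem to every flag variety, and determine all the real structures for which it holds.

Let $X=G/P$, where $G$ is any complex simple Lie group and $P$ is any proper parabolic subgroup. Put $r=\dim H^2(X)$ and $N=\dim H^\ast(X)$. Our main results are the following.

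\smallskip
\noindent(i) {\em The real structure defined by the Gamma class of $X$ is pure and polarized at every point of the parameter space $(\C^\ast)^r$ of small quantum cohomology} (Theorem \ref{global}). Equivalently, the Iwasawa factorization exists on the whole universal cover $\C^r$. It gives a pluriharmonic map $\C^r\to GL_N\R/O_N$.

\smallskip
\noindent(ii) {\em Every real structure with this property is obtained from the Gamma real structure by a constant symmetry of the quantum connection} (Theorem \ref{unique}). These real structures are parametrized by an explicit real vector space, which is zero for all full flag varieties, but is not always zero.

\smallskip
The Gamma real structure is due to H. Iritani (\cite{Ir1}) and to L. Katzarkov, M. Kontsevich and T. Pantev (\cite{KKP}). Iritani (\cite{Ir2}) proved that it is pure and polarized near the large radius limit, for a class of manifolds which includes flag varieties. The difficulty is to leave this neighbourhood, and two methods have been available.

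The first uses the Toda equations. Global solutions for projective spaces come from the work of Guest, A. Its and C.-S. Lin (\cite{GL}, \cite{GIL}) and of T. Mochizuki (\cite{Mo2}). See \cite{Gu2} for a recent account, which includes uniqueness, and \cite{Ud} for a direct loop group proof in rank two. Exterior powers give Grassmannians (\cite{Gu1}). The quantum connections of the other minuscule flag varieties are also of Toda type (\cite{LT}, \cite{Ka}), and their irregular Hodge theory is studied in \cite{QSS}. All these manifolds have $r=1$.

The second uses mirror symmetry. C. Sabbah (\cite{Sa1}) proved that the Brieskorn lattice of a tame function is pure and polarized. Together with \cite{Ir1}, this deals with toric Fano manifolds (see also \cite{RS}).

We follow the second method, using the mirror of $G/P$ constructed by K. Rietsch (\cite{Ri}). We rely on two theorems of C. H. Chow (\cite{Ch1}, \cite{Ch2}), which identify its Brieskorn lattice and the cycle corresponding to $\cO_X$. Two obstacles remain. First, cycles are needed for the other classes in K-theory, and these are not in general generated by line bundles. The existence of such cycles is recorded as open in section 5.4 of \cite{Mi}. We construct them, with rational coefficients, in Theorem \ref{rational}. Second, as far as we know, Rietsch's function has not been shown to be tame in general. In Proposition \ref{hodge} we show that tameness can be replaced by the condition that the Brieskorn lattice be free of finite rank. Semisimplicity of quantum cohomology is not used anywhere.

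\section{Pluriharmonic maps and the Iwasawa factorization}\label{loops}

Apart from Lemma \ref{removable}, this section is a review; see \cite{Du}, \cite{He}, and section 2 of \cite{Ir2}.

\medskip
\noindent{\em Purity and polarization}

Let $E$ be a holomorphic vector bundle on the $\la$-plane. Let $\cH$ and $\cH_+$ be its spaces of holomorphic sections over $\C^\ast$ and $\C$. Suppose that real forms $R_\la\subset E_\la$ are given for $|\la|=1$, and that conjugation with respect to them extends to an involution $c$ of $\cH$. This is so if the $R_\la$ are parallel for a holomorphic connection on $E|_{\C^\ast}$: to obtain $(cf)(\la)$, conjugate $f(1/\bar\la)$ and translate it along the ray to $\la$.

Let $\widehat E$ be the bundle on $\C P^1$ whose sections over $\C$ and $\C P^1-\{0\}$ are $\cH_+$ and $c\cH_+$. Its space of global sections is $K=\cH_+\cap c\cH_+$. The construction commutes with sums, tensor products and duals. The data is called {\em pure} if $\widehat E$ is trivial.

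Suppose that $E=\C\times\C^N$, and that the standard symmetric form $(\ ,\ )$ is real on $R_{-\la}\times R_\la$. Put
\[
\langle f,f'\rangle(\la)=(f(-\la),f'(\la)).
\]
This identifies $\widehat E$ with the pullback of its dual by $\la\mapsto-\la$. Hence
\begin{equation}\label{degree}
\deg\widehat E=0.
\end{equation}
On $K$ the pairing takes constant values, and $h(f,f')=\langle cf,f'\rangle$ is a Hermitian form. In the pure case $h$ is nondegenerate, and the data is called {\em polarized} if $h$ is positive definite. By the Birkhoff factorization theorem, purity is an open condition in smooth families, and $K$, $h$ vary smoothly where it holds.

\medskip
\noindent{\em The loop group formulation}

Let $\La$ be the group of holomorphic maps $\ga:\C^\ast\to GL_N\C$ with $\ga(-\la)^t\ga(\la)=I$. Let $\La_+$ consist of those which extend to holomorphic maps $\C\to GL_N\C$, and $\La_\R$ of those which are real on the unit circle. Let $L$ be a holomorphic map from a complex manifold to $\La$, such that $L^{-1}dL=\theta/\la$ with $\theta$ independent of $\la$. Fix $\ga_0\in\La$. At each point $x$ we have the real forms $L(x,\la)^{-1}\ga_0(\la)\R^N$.

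These are pure and polarized if and only if there is an Iwasawa factorization
\begin{equation}\label{iwasawa}
\ga_0^{-1}L(x)=FB,\qquad F\in\La_\R,\quad B\in\La_+.
\end{equation}
Indeed, (\ref{iwasawa}) says precisely that the columns of $B^{-1}$ are a global frame of $\widehat E$ which is fixed by $c$ and orthonormal. The factor $F$ is unique up to right multiplication by $O_N$, and locally it can be chosen smoothly in $x$.

From $F^{-1}dF=\la^{-1}B\theta B^{-1}-dB\,B^{-1}$ and $F\in\La_\R$ we obtain
\begin{equation}\label{MC}
F^{-1}dF=\la^{-1}\alpha'+\alpha_0+\la\overline{\alpha'}.
\end{equation}
Here $\alpha_0$ is real and skew-symmetric, and $\alpha'$ is a symmetric $(1,0)$-form conjugate to $\theta$. Flatness of (\ref{MC}) for all $\la$ is the system of $tt^\ast$ equations. It says that $\varphi=F|_{\la=1}O_N$ is a pluriharmonic map to $GL_N\R/O_N$.

\medskip
\noindent{\em Removable singularities}

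The next lemma will allow us to ignore special fibres of the mirror family. More general limit theorems of this kind can be found in \cite{HS2}.

\begin{lemma}\label{removable}
Let $L$ be defined near the closed disk $|x|\le1$. If (\ref{iwasawa}) exists for $0<|x|\le1$, then it exists for $x=0$.
\end{lemma}

\begin{proof}
The harmonic map $\varphi$ is single-valued on the punctured disk. The Higgs field of the associated harmonic bundle is $\alpha'$. The eigenvalues of $\alpha'(\partial_x)$ are those of $\theta(\partial_x)$, so they are bounded. Under this condition Simpson's estimate (Theorem 1 of \cite{Si}) gives
\[
|\alpha'(\partial_x)|\le \frac{C}{|x|\log(1/|x|)}
\]
near $0$. Hence the distance from $\varphi(x)$ to a fixed point is $O(\log\log(1/|x|))$.

The target is complete, simply connected and nonpositively curved. So there is a smooth harmonic map $\psi$ on the closed disk with the same boundary values as $\varphi$ (\cite{Ha}), and $d(\varphi,\psi)$ is subharmonic on the punctured disk (\cite{SY}). For each $\epsilon>0$, the maximum principle gives $d(\varphi,\psi)\le\epsilon\log(1/|x|)$. Thus $\varphi=\psi$.

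Choose a smooth lift $F_1$ of $\psi$ to $GL_N\R$, and normalize $F$ on the punctured disk by $F|_{\la=1}=F_1$. Then $\alpha_0$ is the skew-symmetric part of $F_1^{-1}dF_1$, and $\alpha'$ is the $(1,0)$-component of its symmetric part. So (\ref{MC}) extends to a smooth flat connection form on the disk. Integrating it, we extend $F$ to $x=0$ with values in $\La_\R$. Then $B=F^{-1}\ga_0^{-1}L$ extends too. The negative Laurent coefficients of $B^{\pm1}$ vanish at $x=0$ by continuity.
\end{proof}

\section{Quantum cohomology}\label{qcoh}

We take $G$ simply connected, with maximal torus $T$. Put $n=\dim X$ and $H=H^\ast(X;\C)$. Let $(\ ,\ )$ be the Poincar\'e pairing. When using section \ref{loops}, we identify $H$ with $\C^N$ by means of a complex orthonormal basis. A bar over an element or endomorphism of $H$ will refer to the real form $H^\ast(X;\R)$. Let $\mu$ act on $H^{2k}$ by $k-n/2$, and let $c_1=c_1(X)$.

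Let $b_1,\dots,b_r$ be the first Chern classes of the fundamental line bundles. The corresponding quantum parameters $q_j=e^{t_j}$ are coordinates on $\cQ=(\C^\ast)^r$, and the quantum product $\circ_q$ is polynomial in $q$. The quantum connection is
\[
\nabla=d+\eta+\Bigl(\mu-\frac1\la c_1\circ_q\Bigr)\frac{d\la}{\la},
\qquad
\eta=\frac1\la\sum_j (b_j\circ_q)\,dt_j .
\]

We recall some standard facts (see \cite{Ir1}). In the $t$-variables, the equation $L^{-1}dL=\eta$ has a unique solution
\[
L=e^{\sum t_jb_j/\la}L_0(q,\la)
\]
with $L_0$ holomorphic in $q\in\C^r$ and $L_0(0,\la)=I$. It takes values in $\La$, and it is holomorphic at $\la=\infty$, with value $I$ there. The flat sections of $\nabla$ are
\[
\sigma_v=L^{-1}\la^{-\mu}\la^{c_1}v,\qquad v\in H.
\]
If $c_1=\sum d_jb_j$, write $\rho\cdot q=(\rho^{d_j}q_j)_j$. Then
\begin{equation}\label{homog}
\sigma_v(\rho\cdot q,\rho\la)=\rho^{-\mu}\sigma_v(q,\la).
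\end{equation}
The monodromy around $q_j=0$ acts on $v$ by $e^{-2\pi i b_j}$, and that around $\la=0$ by $(-1)^ne^{2\pi i c_1}$.

\medskip
\noindent{\em Real structures}

Following \cite{Ir2}, a {\em real structure} is a conjugate-linear involution $\ka$ of $H$ with two properties. First, it commutes with each $e^{2\pi ib_j}$, so that the spaces
\[
R_{q,\la}=\{\sigma_v(q,\la)\mid \ka v=v\}
\]
are well defined. Second, $(\ ,\ )$ is real on $R_{q,-\la}\times R_{q,\la}$. We call $\ka$ {\em global} if it is pure and polarized for every $q\in\cQ$.

Let $\hG=\prod\Gamma(1+x_k)$, where the $x_k$ are the Chern roots of $TX$. Let $\Ch=\sum(2\pi i)^k\mathrm{ch}_k$. Let $\ka_\Gamma$ be the conjugation whose fixed space is
\[
\hG\,\Ch(K(X)\otimes\R)=\hG\cdot\bigoplus_k(2\pi i)^kH^{2k}(X;\R).
\]
Since all the cohomology of $X$ is of type $(k,k)$, the following result applies.

\begin{theorem}[Iritani; \cite{Ir2}, Theorem 1.1 and section 3]\label{iritani}
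The involution $\ka_\Gamma$ is a real structure. It is pure and polarized when $\sum t_jb_j=-x\omega$, where $\omega$ is a K\"ahler class and $x>0$ is sufficiently large.
\end{theorem}

\noindent{\em Rapid decay cycles}

We need some standard facts on exponential integrals (\cite{Ph}, \cite{HR}, \cite{Hi}, \cite{FJ}). Let $f$ be a regular function on a smooth affine variety $Z$ of dimension $n$. For $\la\ne0$ and large real $C$, put
\[
\RD(Z,f/\la)=H_n(Z,\{\re (f/\la)\ge C\};\Q).
\]
By extending its boundary to infinity, a class $\delta$ is represented by a closed semialgebraic cycle on which $\re(f/\la)$ is proper and bounded below. Conversely, each such cycle defines a class. For an algebraic $n$-form $\omega$, the integral $\int_\delta e^{-f/\la}\omega$ converges and depends only on $\delta$. These integrals give a perfect pairing between $\RD(Z,f/\la)\otimes\C$ and $\Omega^n(Z)/(\la d-df\wedge)\Omega^{n-1}(Z)$.

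If $\chi$ is an invertible regular function, we may replace $Z$ in the definition by the infinite cyclic cover $\{(z,w)\mid e^w=\chi(z)\}$. This gives a module $\widetilde{\RD}$ over $\Q[u^{\pm1}]$, where $u$ is the deck transformation $w\mapsto w+2\pi i$. Its elements are represented by finite sums of lifts of semialgebraic cells. On these $\chi^s=e^{sw}$ grows at most polynomially in $\re(f/\la)$, so the integrals $\int_\delta e^{-f/\la}\chi^s\omega$ are entire in $s$. The exact sequence of the covering is
\begin{equation}\label{wang}
\widetilde{\RD}\xrightarrow{\ u-1\ }\widetilde{\RD}\longrightarrow\RD .
\end{equation}

Finally, suppose that $(Z,f,\chi)$ varies in an algebraic family. Choose a normal crossing compactification on which $f$ extends to a map to $\C P^1$. Over the dense Zariski open set where all its strata are smooth over the base, and for $\la\in\C^\ast$, the groups $\RD$ and $\widetilde{\RD}$ form local systems. The integrals over their flat sections are holomorphic, and are differentiated by the Gauss--Manin connection.

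\medskip
\noindent{\em The mirror of a flag variety}

Rietsch's mirror consists of a smooth affine variety $Y$, a smooth morphism $Y\to\cQ$ with $n$-dimensional fibres $Y_q$, a regular function $W$, and a morphism $p$ from $Y$ to the dual torus of $T$. An equivariant parameter $\nu\in\mathrm{Lie}\,T$ defines a multi-valued function $p^\nu$ on $Y$. This is an invertible regular function if $\nu$ is a cocharacter. We give line bundles on $X$ their $G$-linearizations, and write $b_j^T$ for the resulting equivariant lifts of the $b_j$.

The equivariant quantum connection in the $q$-directions has a fundamental solution
\[
S(q,\la,\nu)=S_0(q,\la,\nu)\,e^{-\sum t_jb_j^T/\la}.
\]
It is holomorphic for $\nu/\la$ near $0$, the factor $S_0$ is single-valued in $q$, and $S(q,\la,0)=L^{-1}$ (section 3.2 of \cite{Ch2}). Let $\Theta(\la,\nu)$ be the equivariant version of $\la^{-\mu}\la^{c_1}\hG$ used in \cite{Ch2}. We need only that it is holomorphic near $\nu=0$ and equals $\la^{-\mu}\la^{c_1}\hG$ there.

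\begin{theorem}[Chow]\label{chow} ${}$

\noindent(a) {\rm(\cite{Ch1}, Theorem 1.2)} There is a $\C[q^{\pm1},\la,\nu]$-linear isomorphism
\[
\Phi:\ \frac{\Omega^n(Y/\cQ)[\la,\nu]}{(\la d+dW\wedge-\,d\log p^\nu\wedge)\,\Omega^{n-1}(Y/\cQ)[\la,\nu]}
\longrightarrow H_T^\ast(X)[q^{\pm1},\la]
\]
which takes the Gauss--Manin connection in the $q$-directions to the equivariant quantum connection.

\noindent(b) {\rm(\cite{Ch2}, Theorem 1.11)} For $\beta\in H^\ast_T(X)$, let $\omega_\beta$ be a representative of $\Phi^{-1}(\beta)$ with $\la$ replaced by $-\la$. For $q\in\R_{>0}^r$, $\la>0$ and small $\nu$,
\[
(S\Theta,\beta)=\la^{-n/2}\int_{Y_q^+}e^{-W/\la}p^{\nu/\la}\omega_\beta,
\]
where the pairing is equivariant and $Y_q^+$ is the totally positive part of $Y_q$.
\end{theorem}

Here $Y_q^+$ is $\R^n_{>0}$ in a torus chart of $Y_q$. On it, $W$ is the sum of the coordinates and a Laurent polynomial with positive coefficients, and $W$ has a critical point (see section 1.2 of \cite{Ch2}). So the origin is interior to the Newton polytope, and $W$ is positive and proper on $Y_q^+$. Thus $Y_q^+$ is a rapid decay cycle. Being contractible, it lifts to any covering.

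We can now describe the plan of the proofs.

\noindent{\em First step:} For generic $q$ we identify the Gamma rational structure with the rapid decay cycles. Line bundles generate equivariant K-theory after localization, and the denominators can be removed by means of (\ref{wang}).

\noindent{\em Second step:} We show that the Brieskorn lattice comes from a pure Hodge module. This gives purity for generic $q$. Theorem \ref{iritani} then gives positivity, and Lemma \ref{removable} deals with the remaining $q$.

\noindent{\em Third step:} Two global real structures differ by a meromorphic automorphism of $\nabla$. The Hodge module and the hard Lefschetz theorem force this to be constant.

\section{First step: The rational structure}

Fix an ample line bundle $\cL$ on $X$. Its weights at the $N$ fixed points of $T$ are distinct. Choose a regular cocharacter $\xi:\C^\ast\to T$ on which they remain distinct, and put $\chi=p^\xi$. Let $\cQ^\circ\subset\cQ$ be a dense Zariski open set over which the groups $\RD$ and $\widetilde{\RD}$ of $(Y_q,W/\la,\chi)$ form local systems as above. For $\delta\in\RD(Y_q,W/\la)$, define $\Pi_\delta\in H$ by
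\[
(\Pi_\delta,\beta)=\la^{-n/2}\int_\delta e^{-W/\la}\,\omega_\beta|_{\nu=0}.
\]

\begin{theorem}\label{rational}
On the universal cover of $\cQ^\circ\times\C^\ast$, the map $\delta\mapsto\Pi_\delta$ is a bijection from the flat sections of $\RD$ to the sections $\sigma_v$ with $v\in\hG\,\Ch(K(X)\otimes\Q)$.
\end{theorem}

Note first that, by Theorem \ref{chow}(a) and the perfectness of the period pairing, $\delta\mapsto\Pi_\delta$ induces an isomorphism $\RD\otimes\C\to H$ at each point.

Fix $q_0\in\cQ^\circ\cap\R^r_{>0}$, which is possible because $\R_{>0}^r$ is Zariski dense. Fix $\la>0$, and put $\nu=\la s\xi$. For $\delta\in\widetilde{\RD}$, define an equivariant class $\widetilde\Pi_\delta(s)$ by
\[
(\widetilde\Pi_\delta(s),\beta)=\la^{-n/2}\int_\delta e^{-W/\la}\chi^s\omega_\beta .
\]
Its coordinates in the Schubert basis are holomorphic in $s$. We have
\begin{equation}\label{deck}
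\widetilde\Pi_{u\delta}=e^{2\pi is}\,\widetilde\Pi_\delta,\qquad \widetilde\Pi_\delta(0)=\Pi_{\delta_0},
\end{equation}
where $\delta_0$ is the image of $\delta$ in $\RD$. When $\delta$ is transported in $q$, Theorem \ref{chow}(a), with $\la$ replaced by $-\la$, gives
\[
-\la q_j\partial_{q_j}(\widetilde\Pi_\delta,\beta)=(\widetilde\Pi_\delta,b_j^T\circ_q\beta)=(b_j^T\circ_q\widetilde\Pi_\delta,\beta).
\]
So $\widetilde\Pi_\delta$ is flat in the $q$-directions. For the same reason, so is $\Pi_\delta$ for $\delta\in\RD$.

Let $K_\xi$ be the equivariant K-group of $X$ for the action of $\C^\ast$ through $\xi$, tensored with $\Q$. The Schubert decomposition shows that it is a free $\Q[u^{\pm1}]$-module of rank $N$, and that $K_\xi/(u-1)K_\xi=K(X)\otimes\Q$. Let $\Ch_\la$ be the equivariant Chern character in which a Chern root $x$ contributes $e^{2\pi ix/\la}$. We choose the generator $u$ so that $\Ch_\la(u)=e^{2\pi is}$.

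Call $V\in K_\xi$ {\em realizable} if there is a class $\delta\in\widetilde{\RD}$ over $q_0$ such that
\[
\widetilde\Pi_\delta(s)=S\bigl(\Theta\,\Ch_\la(V)\bigr)\quad\text{for all small }s .
\]
By (\ref{deck}), the realizable classes form a $\Q[u^{\pm1}]$-submodule.

\begin{lemma}\label{realizable} ${}$

\noindent(a) Every power of $\cL$ is realizable.

\noindent(b) If $(u-1)V$ is realizable, then so is $V$.
\end{lemma}

\begin{proof}
(a) This is the monodromy argument used in the toric case in \cite{Ir1}. By Theorem \ref{chow}(b), a lift $\delta$ of $Y_{q_0}^+$ satisfies $\widetilde\Pi_\delta=S\Theta$ at $q_0$. Both sides are flat, so the equality persists along paths in $\cQ^\circ$. Write $c_1(\cL^k)=\sum m_jb_j$. Since $\pi_1(\cQ^\circ)\to\pi_1(\cQ)$ is surjective, there is a loop in $\cQ^\circ$ along which $t_j$ changes by $-2\pi im_j$. This takes $S\Theta$ to $S(\Theta\Ch_\la(\cL^k))$, and $\delta$ to another element of $\widetilde{\RD}$.

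(b) Suppose that $\widetilde\Pi_\delta=(e^{2\pi is}-1)S(\Theta\Ch_\la(V))$. Putting $s=0$ gives $\Pi_{\delta_0}=0$, so $\delta_0=0$. By (\ref{wang}), $\delta=(u-1)\delta'$ for some $\delta'$. Using (\ref{deck}) and dividing by $e^{2\pi is}-1$, we see that $\delta'$ realizes $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
The restrictions of $1,\cL,\dots,\cL^{N-1}$ to the fixed points form a Vandermonde matrix in distinct powers of $u$. So these classes are a basis of $K_\xi$ over the field $\Q(u)$. Given $V\in K_\xi$, Lemma \ref{realizable}(a) therefore provides a nonzero polynomial $m(u)$ such that $m(u)V$ is realizable. By Lemma \ref{realizable}(b) we may assume that $m(1)\ne0$, and hence that $m(1)=1$.

Now put $s=0$. If $V_0$ is the image of $V$ in $K(X)\otimes\Q$, we obtain $\delta_0\in\RD$ with
\[
\Pi_{\delta_0}=L^{-1}\bigl((\la^{-\mu}\la^{c_1}\hG)\Ch_\la(V_0)\bigr)=\sigma_{\hG\Ch(V_0)}(q_0,\la).
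\]
Both $\RD$ and $K(X)\otimes\Q$ have dimension $N$. So the two rational subspaces of $H$ in the theorem coincide at $(q_0,\la)$, for every $\la>0$.

Finally, let $\delta$ be any flat section of $\RD$. As $\Pi_\delta$ is flat in $q$, we have $\Pi_\delta=\sigma_{v(\la)}$, where $v$ is holomorphic in $\log\la$ and independent of $q$. For real $\log\la$ it takes values in the countable set $\hG\Ch(K(X)\otimes\Q)$. Hence it is constant.
\end{proof}

\section{Second step: A global $tt^\ast$ structure}

\begin{theorem}\label{global}
For every flag variety $X=G/P$, the real structure $\ka_\Gamma$ is pure and polarized at every $q\in(\C^\ast)^r$. There is a loop $\ga_0\in\La$, with $R_{q,\la}=L^{-1}\ga_0\R^N$ for $|\la|=1$, such that the Iwasawa factorization $\ga_0^{-1}L=FB$ exists for all $t\in\C^r$.
\end{theorem}

We begin by recalling Sabbah's theorem. We identify algebraic $D$-modules on the affine line $\A^1$, with coordinate $y$, with modules over $\C[y]\langle\partial\rangle$. For a mixed Hodge module $M$ on $\A^1$ (\cite{Sai1}, \cite{Sai2}), with Hodge filtration $\cF_\bullet$, put $\la=\partial^{-1}$ and
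\[
\cG(M)=M[\partial^{-1}],\qquad \cG_0(M)=\sum_k\la^k\,\mathrm{Im}\bigl(\cF_kM\to\cG(M)\bigr).
\]
Then $\cG(M)$ is a free $\C[\la^{\pm1}]$-module of finite rank, with the connection for which $\la^2\partial_\la$ acts as $y$. The $\C[\la]$-module $\cG_0(M)$ is a lattice in it.

The flat sections have a rational structure, which is functorial in $M$. Its fibre at $\la$ is $H^0(\A^1,\{\re(y/\la)\ge C\};\mathcal P)$, where $\mathcal P$ is the perverse sheaf underlying $M$. The other relative cohomology groups of a perverse sheaf vanish. Thus we can apply the construction of section \ref{loops} to $\cG_0(M)$.

\begin{theorem}[Sabbah; \cite{Sa1}, and section 5 of \cite{Sa2}]\label{sabbah}
If $M$ is a polarizable pure Hodge module, then $\widehat{\cG_0(M)}$ is a direct sum of line bundles of equal degree.
\end{theorem}

The theorem is stated there for the intermediate extension of a polarized variation of Hodge structure, and the degree is determined by the weight. For a summand supported at a point $y_0$ it is elementary. In that case the bundle is the Rees bundle of a pure Hodge structure, twisted by the line bundle of degree zero defined by $e^{y_0/\la}$. We shall not need the value of the degree, so shifts of $\cF_\bullet$ and constant factors in the rational structure will be immaterial.

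The idea of comparing the Gauss--Manin system of a function with a pure module comes from section 4 of \cite{Sa1}, where the function is assumed to be tame. The following proposition makes no assumption on a compactification.

\begin{proposition}\label{hodge}
Let $f$ be a regular function on a smooth affine variety $Z$ of dimension $n$. Assume that
\[
\cG_0=\Omega^n(Z)[\la]\big/(\la d-df\wedge)\,\Omega^{n-1}(Z)[\la]
\]
is a free $\C[\la]$-module of finite rank. Give it the rational structure dual to $\RD(Z,f/\la)$. Then there is a polarizable pure Hodge module $M$ on $\A^1$, without constant summands, such that $\cG_0(M)\cong\cG_0$, compatibly with the connections and rational structures.
\end{proposition}

\begin{proof}
The space $\cG_0/\la\cG_0=\Omega^n(Z)/df\wedge\Omega^{n-1}(Z)$ is finite-dimensional, so the critical set $\Sigma$ of $f$ is finite. Choose a smooth variety $\bar Z$, containing $Z$ as a dense open subset, such that $f$ extends to a projective morphism $\bar f:\bar Z\to\A^1$. Consider on $\bar Z$ the filtered complex
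\[
\mathcal K^\bullet=\bigl(\Omega^\bullet_{\bar Z}[\partial],\ d-\partial\,d\bar f\wedge\bigr),
\qquad
\cF_k\mathcal K^j=\bigoplus_{0\le l\le k+j-n}\Omega^j_{\bar Z}\,\partial^l .
\]
The module $M'=\mathbb H^n(\bar Z,\mathcal K)$ is the direct image $\cH^0\bar f_+\cO_{\bar Z}$. We use M. Saito's theorem on projective direct images (Th\'eor\`eme 5.3.1 of \cite{Sai1}). It says that the maps
\begin{equation}\label{strict}
\mathbb H^j(\bar Z,\cF_k\mathcal K)\longrightarrow\mathbb H^j(\bar Z,\mathcal K)
\end{equation}
are injective for all $j,k$, and that their images for $j=n$ give $M'$ the structure of a polarizable pure Hodge module.

Restriction to $Z$ is a morphism of mixed Hodge modules (\cite{Sai2}) from $M'$ to
\[
M''=\cH^0f_+\cO_Z=\Omega^n(Z)[\partial]\big/(d-\partial\,df\wedge)\,\Omega^{n-1}(Z)[\partial].
\]
Its image $M$ is a polarizable pure Hodge module, and $\cF_kM$ is the image of $\cF_kM'$. Localization is exact, so
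\[
\cG(M)\subset\cG(M'')=\cG_0[\la^{-1}].
\]

Since $Z$ is affine, an element of $\cF_kM$ is represented by a sum $\sum_{l\le k}\omega_l\partial^l$ with $\omega_l\in\Omega^n(Z)$. Multiplying by $\la^k$, we obtain an element of $\cG_0$ which is congruent to $[\omega_k]$ modulo $\la\cG_0$. In particular $\cG_0(M)\subset\cG_0$.

We claim that $\cG_0(M)\to\cG_0/\la\cG_0$ is surjective. Take $k=n$. We have $\gr_n\mathcal K=(\Omega^\bullet_{\bar Z},-d\bar f\wedge)$, and the class $[\omega_n]$ is given by the composite
\[
\mathbb H^n(\bar Z,\cF_n\mathcal K)\longrightarrow\mathbb H^n(\bar Z,\gr_n\mathcal K)\longrightarrow\mathbb H^n(Z,\gr_n\mathcal K)=\cG_0/\la\cG_0 .
\]
The first arrow is surjective, because (\ref{strict}) is injective for $j=n+1$, $k=n-1$. For the second, cover $\bar Z$ by $Z$ and $\bar Z-\Sigma$. Both sets are open, since $\Sigma$ is finite. On their intersection the Koszul complex $\gr_n\mathcal K$ is exact. By the Mayer--Vietoris sequence, the second arrow is the projection onto a direct summand. This proves the claim.

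It follows that the finitely generated $\C[\la]$-module $D=\cG_0/\cG_0(M)$ satisfies $\la D=D$. So $D$ is a torsion module on which $\la$ acts invertibly, and $D=\cG(M'')/\cG(M)$. But a finitely generated $\C[\la^{\pm1}]$-module with a connection has no torsion. Hence $D=0$.

The equality $\cG(M)=\cG(M'')$ is induced by a morphism of mixed Hodge modules, so it respects the rational structures. By the perverse Leray spectral sequence, the rational structure of $\cG(M'')$ is $H^n(Z,\{\re(f/\la)\ge C\};\Q)$. Its comparison with de Rham cohomology is given by the exponential integrals (\cite{Ph}, \cite{HR}, \cite{FJ}), so it is dual to $\RD(Z,f/\la)$.

Finally, the largest constant submodule of $M$ is a direct summand as a Hodge module, by the theorem of the fixed part and semisimplicity. It is killed by inverting $\partial$, so we may discard it.
\end{proof}

\begin{proof}[Proof of Theorem \ref{global}]
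Let $q\in\cQ^\circ$, and take $(Z,f)=(Y_q,W)$. Cokernels commute with specialization. So by Theorem \ref{chow}(a), the map $\beta\mapsto\omega_\beta|_{\nu=0}$ gives an isomorphism $H[\la]\cong\cG_0$. Thus Proposition \ref{hodge} applies. By Theorem \ref{sabbah}, $\widehat{\cG_0}$ is a sum of line bundles of equal degree.

Using $(\ ,\ )$, we identify the dual of $\cG_0$ with $H[\la]$. A cycle $\delta$ then corresponds to $\la^{n/2}\Pi_\delta$. Let $E_q$ denote the bundle $H[\la]$ with the connection $\nabla$ and the real structure $\ka_\Gamma$. Theorem \ref{rational} says that
\begin{equation}\label{dual}
E_q\cong\cG_0^\vee\otimes\ell,
\end{equation}
where $\ell$ is the trivial line bundle whose real flat sections are $\R\la^{-n/2}$. Hence $\widehat{E_q}$ is also a sum of line bundles of equal degree. By (\ref{degree}), it is trivial.

Thus $\ka_\Gamma$ is pure on $\cQ^\circ$. This set is connected, so the signature of $h$ is constant on it. By Theorem \ref{iritani}, the open set where $\ka_\Gamma$ is pure and polarized is nonempty, so it meets $\cQ^\circ$. Therefore it contains $\cQ^\circ$.

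Choose $t^0$ lying over a point of $\cQ^\circ$. Let $e\in\La_+$ have as its columns an orthonormal basis of $K$ at this point which is fixed by $c$, and put $\ga_0=L(t^0)e$. The space $L\,R_{q,\la}$ does not depend on $t$, so it equals $\ga_0(\la)\R^N$ for $|\la|=1$. Hence (\ref{iwasawa}) exists over $\cQ^\circ$. Any other point of $\C^r$ is the centre of a closed disk, in a complex line, all of whose other points lie over $\cQ^\circ$. Lemma \ref{removable} completes the proof.
\end{proof}

\section{Third step: All global $tt^\ast$ structures}

Let $\mathfrak a$ be the space of endomorphisms of $H^\ast(X;\R)$ which preserve degree, are skew-symmetric for $(\ ,\ )$, and commute with $b_j\circ_q$ for all $j$ and $q$. It can be computed by linear algebra from the quantum Chevalley formula.

\begin{theorem}\label{unique}
For a real structure $\ka$, the following are equivalent.

\noindent(a) $\ka$ is global.

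\noindent(b) There is a nonempty open set $U\subset\cQ$ such that, for each $q\in U$, $\ka$ is pure and polarized at $\rho\cdot q$ for all sufficiently large $\rho>0$.

\noindent(c) $\ka=e^{iA/2}\,\ka_\Gamma\,e^{-iA/2}$ for some $A\in\mathfrak a$.

\noindent The formula in (c) gives a bijection from $\mathfrak a$ to the set of global real structures.
\end{theorem}

\begin{corollary}\label{cor}
If $(H,\circ_q)$ is generated by $H^2(X)$ for some $q\in\C^r$, then $\ka_\Gamma$ is the only global real structure. This holds for all full flag varieties.
\end{corollary}

Indeed, $A\in\mathfrak a$ multiplies $1$ by a scalar. Under the hypothesis $A$ is then itself a scalar, and so it vanishes by skew-symmetry. For a full flag variety we can take $q=0$.

The main point in the proof of the theorem is a rigidity property of $\nabla$.

\begin{proposition}\label{rigid}
Let $q\in\cQ^\circ$. Let $\tilde g:\C^\ast\to\End H$ be flat for $\nabla$ in the $\la$-direction and meromorphic at $\la=0$. Then $\tilde g$ is constant.
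\end{proposition}

\begin{proof}
Define $g\in\End H$ by $\tilde g\sigma_v=\sigma_{gv}$. It commutes with the monodromy, hence with cup product by $c_1$. Write $g=\sum g_k$, where $g_k$ raises degree by $2k$. By the hard Lefschetz theorem, $\mathrm{ad}\,c_1$ is the raising operator of an $\mathfrak{sl}_2$-action on $\End H$. It is injective on negative weights, so $g_k=0$ for $k<0$. Thus
\begin{equation}\label{gtilde}
\tilde g=L^{-1}\Bigl(\sum_{k\ge0}\la^{-k}g_k\Bigr)L
\end{equation}
is holomorphic at $\la=\infty$, with value $g_0$. So $\tilde g$ is a polynomial in $1/\la$, and it suffices to show that it preserves $H[\la]$. We also see that no nonzero flat endomorphism maps $H[\la]$ into $\la H[\la]$.

Let $M$ be given by Proposition \ref{hodge} for $(Y_q,W)$. By (\ref{dual}) and transposition, no nonzero flat endomorphism of $\cG(M)$ maps $\cG_0(M)$ into $\la\cG_0(M)$. We must deduce that all flat endomorphisms preserve $\cG_0(M)$.

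The $D$-module $M$ is semisimple and has no constant summand. So it has no $\partial$-torsion, and it embeds in $\cG(M)$. Every nonzero submodule of $\cG(M)$ meets $M$, because each element is carried into $M$ by a power of $\partial$. Hence $M$ is the sum of all simple submodules of $\cG(M)$. It follows that the flat endomorphisms of $\cG(M)$ are exactly those induced by $\End_D(M)$.

Now $M$ is the direct sum of the intermediate extension of a polarizable variation of Hodge structure and of pure Hodge structures supported at points. By the theorem of the fixed part (Theorem 7.22 of \cite{Sc}), $\End_D(M)$ is a Hodge structure of weight zero. An element of type $(j,-j)$ maps $\cF_kM$ into $\cF_{k-j}M$. This is clear for the point summands and on the open set where the variation is defined. It extends over the singular points because the Hodge filtration of the intermediate extension is
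\[
\cF_k=\sum_{l\ge0}\partial^l\bigl(V^{>-1}\cap\iota_\ast\cF_{k-l}\bigr)
\]
(section 3.2 of \cite{Sai1}). Here $\iota$ is the inclusion of that open set, and $V^{>-1}$ is the Deligne lattice, which is preserved by every endomorphism.

An element of type $(j,-j)$ therefore maps $\cG_0(M)$ into $\la^j\cG_0(M)$. For $j>0$ it must vanish. By Hodge symmetry, the same is true for $j<0$. So every element has type $(0,0)$, and preserves $\cG_0(M)$.
\end{proof}

We shall also use a theorem of Mochizuki (\cite{Mo1}), which was conjectured by C. Hertling and C. Sevenheck (\cite{HS1}): a TERP structure which induces a nilpotent orbit is a mixed TERP structure. We need only the following part of it. {\em Consider a bundle on $\C$ with a connection having a pole of order at most two at $0$, together with a flat pairing and a flat real structure as in section \ref{loops}. If its pullbacks by $\la\mapsto\la/\rho$ are pure and polarized for all large $\rho$, then its Stokes filtration at $0$ is defined over $\R$.} The Stokes filtration is the filtration of flat sections by exponential growth as $\la\to0$ in a given direction.

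\begin{proof}[Proof of Theorem \ref{unique}]
Clearly (a) implies (b). Assume (b), and put $g=\ka\ka_\Gamma$. This is complex linear and commutes with each $e^{2\pi ib_j}$, hence with cup product by each $b_j$. So $\tilde g\sigma_v=\sigma_{gv}$ defines a single-valued flat automorphism, and (\ref{gtilde}) becomes
\[
\tilde g(q,\la)=L_0^{-1}\Bigl(\sum_{k\ge0}\la^{-k}g_k\Bigr)L_0 .
\]

Let $q\in U\cap\cQ^\circ$. By (\ref{homog}), the data at $\rho\cdot q$ is isomorphic to the pullback of the data at $q$ by $\la\mapsto\la/\rho$. Mochizuki's theorem applies to $\ka$ by assumption, and to $\ka_\Gamma$ by Theorem \ref{global}. Hence $g$ preserves the Stokes filtration at $q$. By the Riemann--Hilbert correspondence for meromorphic connections (see section 2 of \cite{Sa2}), $\tilde g(q,\cdot)$ is meromorphic at $\la=0$. Proposition \ref{rigid} gives $\tilde g(q,\la)=g_0$.

By analytic continuation this holds for all $q\in\C^r$. Putting $q=0$, we find that $g=g_0=\tilde g$. So $g$ preserves degree and commutes with $L$, hence with all $b_j\circ_q$.

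Next, take a point where $\ka$ is pure and polarized. Let $c$, $c_\Gamma$ be the two involutions of $\cH$ at this point, so that $c=g\,c_\Gamma=c_\Gamma\,g^{-1}$. Both conjugate the pairing $\langle\ ,\ \rangle$ on the unit circle, so $g$ is orthogonal for $(\ ,\ )$. As $g$ is constant, $c\cH_+=c_\Gamma\cH_+$. Thus the two real structures have the same space $K$, and $g$ preserves it. Their Hermitian forms are related by
\[
h(f,f')=h_\Gamma(g^{-1}f,f').
\]
Both are positive definite. So $g$ is diagonalizable with positive eigenvalues on $K$, and hence on $H$, by evaluation at $\la=0$.

We have $\ka_\Gamma g\ka_\Gamma=g^{-1}$. For $v\in H^{2k}$, the class $\ka_\Gamma v$ is $(-1)^k\bar v$ plus terms of higher degree. Taking the components which preserve degree, we obtain $\bar g=g^{-1}$. Let $\log g$ be the logarithm with real eigenvalues. It is a polynomial in $g$, it is skew-symmetric, and $\overline{\log g}=-\log g$. We conclude that
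\begin{equation}\label{kappaA}
\ka=e^{iA}\ka_\Gamma,\qquad A=-i\log g\in\mathfrak a .
\end{equation}

Conversely, let $A$ be any element of $\mathfrak a$. The orthogonal map $e^{iA/2}$ commutes with $\mu$, with $\eta$, and (letting $q\to0$) with cup product by each $b_j$. By uniqueness of $L$, it commutes with $L$. Hence $\ka_A=e^{iA/2}\ka_\Gamma e^{-iA/2}$ is a real structure, whose real subspaces are the images of those of $\ka_\Gamma$ under $e^{iA/2}$. It is global by Theorem \ref{global}. So (c) implies (a).

By the first part of the proof, $\ka_A\ka_\Gamma$ preserves degree. Its degree-preserving component is $e^{iA/2}\,\overline{e^{-iA/2}}=e^{iA}$. Therefore $\ka_A=e^{iA}\ka_\Gamma$, and (\ref{kappaA}) shows that (b) implies (c).

Finally, applying the above to $xA$, we see that $e^{ixA}$ is diagonalizable with positive eigenvalues for every real $x$. So $iA$ is diagonalizable with real eigenvalues, and it is determined by $e^{iA}=\ka_A\ka_\Gamma$.
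\end{proof}

\section{Related results and generalizations}

\noindent{\em The case of $\C P^1$}

Here $\hG=1-2\ga b$, where $b$ is the point class and $\ga$ is Euler's constant. The real structure with parameter $a$ in \cite{DGR} has fixed space spanned by $1-\frac a2b$ and $2\pi ib$ (compare section 6 of that paper). Theorem \ref{global} recovers the global factorization for $a=4\ga$. Theorem \ref{unique} shows that, for any other value of $a$, the solution fails to be pure and polarized at arbitrarily large values of $|q|$. In this case both facts are known from the theory of the third Painlev\'e equation.

\medskip
\noindent{\em An example with more than one global real structure}

Let $G$ be of type $D_4$, and let $P$ be the maximal parabolic subgroup given by the central node. Triality induces an automorphism $\tau$ of $H^\ast(X;\R)$ which preserves the pairing and the quantum product. It fixes $H^2(X)$, and permutes cyclically the three Schubert classes in $H^4(X)$. So $\tau-\tau^{-1}$ is a nonzero element of $\mathfrak a$. Thus the conclusion of Corollary \ref{cor} does not hold for all flag varieties. By Theorem \ref{unique}, however, the global $tt^\ast$ structure is always unique up to isomorphism.

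\medskip
\noindent{\em Non-commutative Hodge structures}

The Stokes filtration of $\cG(M)$ is defined over $\Q$, as it is obtained from the perverse sheaf of $M$ by the topological Laplace transform (section 2 of \cite{Sa2}). For $q\in\cQ^\circ$, Theorem \ref{rational} and Proposition \ref{hodge} therefore show that the Stokes filtration of the quantum connection is compatible with the Gamma rational structure. Together with Theorem \ref{global}, this gives at these points the rational non-commutative Hodge structure predicted in \cite{KKP}. At the remaining points, Mochizuki's theorem gives compatibility over $\R$.

We have not compared the integral lattices. The proof of Theorem \ref{rational} involves division by the number $m(1)$, so a further argument would be needed for this.

\end{document}
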